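# Illumination surface bodies of arbitrary convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner and Ye determined the asymptotic volume of the illumination surface bodies of a $C^2_+$ convex body, for weights $f$ bounded away from zero. We prove their formula for every convex body in $\mathbb R^n$, $n\ge3$, assuming only that $f$ and $f^{-2/(n-2)}$ are integrable. No weaker condition on the distribution of an integrable weight suffices. For $C^2_+$ bodies the formula holds for every weight. In the plane it can fail, and we characterize when it holds. The method also extends the Schütt–Werner formulas for surface bodies and for random polytopes with vertices on the boundary to all convex bodies in dimension $n\ge 3$.

## 1. Introduction

Let $K\subset\mathbb R^n$ be a convex body, $n\ge2$, and put $d=n-1$. Let $\mu$ be the surface measure on $\partial K$. The outer unit normal $\mathbf n$ and the generalized Gauss curvature $\kappa$ exist $\mu$-a.e. A *weight* is a nonnegative $f\in L^1(\mu)$, and $\mu_f=f\mu$ is regarded as a measure on $\mathbb R^n$. Write $[z,K]$ for the convex hull of $z$ and $K$. The part of the boundary illuminated by $z$ is
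$$L(z)=\partial K\cap\overline{[z,K]\setminus K}.$$
The *illumination surface body* [WY] and the *surface body* [SW2] are
$$K^{f,s}=\{z:\mu_f(L(z))\le s\},\qquad K_{f,s}=K\setminus\bigcup_{\mu_f(H)\le s}\operatorname{int}H,$$
where $H$ ranges over closed half-spaces. If $\mu_f$ is a probability measure, $K_N$ denotes the convex hull of $N$ independent points with law $\mu_f$. Put
$$I(K,f)=\int_{\partial K}\frac{\kappa^{1/d}}{f^{2/d}}\,d\mu,\qquad c_n=2|B_2^d|^{2/d},\qquad \beta_n=\frac{d^{(n+1)/d}\,\Gamma(n+1+2/d)}{2(n+1)!\,(d|B_2^d|)^{2/d}}.$$
We study the formulas
$$\lim_{s\to0}c_n s^{-2/d}\,(|K^{f,s}|-|K|)=I(K,f),\tag{A}$$
$$\lim_{s\to0}c_n s^{-2/d}\,(|K|-|K_{f,s}|)=I(K,f),\tag{B}$$
$$\lim_{N\to\infty}N^{2/d}\,(|K|-\mathbb E|K_N|)=\beta_n I(K,f).\tag{C}$$

### Previous results

Let $r(y)$ be the radius of the largest ball in $K$ containing $y\in\partial K$.

* Werner and Ye [WY, Theorem 4.1] proved (A) for $K\in C^2_+$ and $f\ge c>0$. I know of no later weakening of either hypothesis.
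* Schütt and Werner [SW2] proved (B) when $\int M_f^{-2/d}r^{-1}d\mu<\infty$, where $M_f$ is an infimum of averages of $f$ over caps. For constant $f$ this requires $1/r\in L^1$, which fails for a cube and for a lens formed by two balls.
* For continuous positive $f$, formula (C) is due to Reitzner [R] for $C^2_+$ bodies and to Schütt and Werner [SW1] under inner and outer rolling conditions. Böröczky, Fodor and Hug [BFH] proved it assuming only $\inf r>0$. They treat all intrinsic volumes, and show that for the mean width this assumption cannot be dropped.

Results for arbitrary convex bodies are known for a different construction, defined by the volume [W] or weighted volume [ABW] of $[z,K]\setminus K$. Those proofs use the integrable majorant $r^{-(n-1)/(n+1)}$. For (A)–(C) the corresponding majorant is $1/r$, so that method does not apply.

### New results

**Theorem 1.** *Let $n\ge3$, let $K\subset \mathbb R^n$ be any convex body, and let $f$ be a weight with $f^{-2/(n-2)}\in L^1(\mu)$. Then $I(K,f)<\infty$, and* (A) *and* (B) *hold. If $\int f\,d\mu=1$, then* (C) *holds.*

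The condition on $f$ is optimal in the following sense.

**Theorem 2.** *Let $n\ge3$, and let $f_0:(0,1)\to(0,\infty)$ be any integrable function with $\int f_0^{-2/(n-2)}=\infty$. There are a convex body $K$ and a weight $f$, whose distribution under $\mu/\mu(\partial K)$ is that of $f_0$, such that $I(K,f)<\infty$ but the expressions on the left of* (A) *and* (B) *have upper limit $+\infty$.*

Under assumptions on the curvature, less is needed from $f$. Let $\mathcal G$ be the Gauss curvature measure: $\mathcal G(\Sigma)$ is the spherical measure of the set of outer unit normals at points of $\Sigma\subset\partial K$. It is a finite measure, with Lebesgue decomposition $\mathcal G=\kappa\mu+\mathcal G^\perp$.

**Theorem 3.** *Let $n\ge2$ and $1<q\le\infty$. Suppose that $\mathcal G^\perp=0$, that $\kappa\in L^q(\mu)$, and that $f$ is a weight with $f^{-2/(d-1/q)}\in L^1(\mu)$. Then the conclusions of Theorem 1 hold. Moreover, if $K\in C^2_+$, then* (A) *and* (B) *hold for every weight, with the value $+\infty$ allowed.*

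The case $q=\infty$ includes all bodies with $\inf r>0$.

**Theorem 4.** *Let $n=2$, parametrize $\partial K$ by arclength, and let $f\ge c>0$ be a weight. Then* (A) *holds if*
$$\int_{\partial K}\min\{\mathcal G^\perp[t-\rho,t],\ \mathcal G^\perp[t,t+\rho]\}\,dt=o(\rho)\qquad(\rho\to0).\tag{D}$$
*If $f$ is also bounded,* (A) *is equivalent to* (D). *Condition* (D) *holds whenever $\mathcal G^\perp$ is purely atomic, but fails for some convex bodies.*

For example, let $n\geq3$, $0\in\operatorname{int}K$ and $f(y)=\langle y,\mathbf n(y)\rangle$. Then (A) gives the $L_{n/(n-2)}$ affine surface area of every convex body. The interpretation of the other $L_p$ affine surface areas in [WY, Corollary 4.1] extends whenever the weight used there satisfies Theorem 1 or 3.

The main step is a uniform integrability estimate. It uses Macbeath regions [M, BL] and the reciprocity between their volumes and those of dual regions, an idea used in polytope approximation by Arya, da Fonseca and Mount [AFM]. We select regions of varying heights that are disjoint both on the boundary and in the space of slopes. The pointwise computation follows the pattern of [SW2, WY].

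## 2. Charts and the pointwise limit

In this section $f$ is any weight that is positive a.e. We first record two facts about $y\in\partial K$.

* **(L1)** If $\langle z-y,e\rangle>0$ for some outer normal $e$ at $y$, then $y\in L(z)$.
* **(L2)** If $y\in L(z)$, then $\langle z-y,e\rangle\ge0$ for some outer unit normal $e$ at $y$.

For (L1), the segment $(y,z]$ misses $K$. For (L2), take $w_k\in[z,K]\setminus K$ tending to $y$, and unit vectors $e_k$ with $\langle w_k,e_k\rangle>\max_K\langle\cdot,e_k\rangle$. The same inequality holds with $z$ in place of $w_k$, so any accumulation point of $(e_k)$ works.

Let $G(z)=\mu_f\{y:\langle z-y,\mathbf n(y)\rangle>0\}$. This function is lower semicontinuous by Fatou's lemma. By (L1), $G(z)\le\mu_f(L(z))$. By (L2) and Fubini's theorem, equality holds for a.e. $z$. In particular $K^{f,s}$ is Lebesgue measurable. Note also that $z'\in[z,K]$ implies $L(z')\subset L(z)$.

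**Lemma 5.** *Let $\delta>0$. For small $s$ we have $K^{f,s}\subset K+\delta B_2^n$, and no closed half-space $H$ with $\mu_f(H)\le s$ contains a point $z$ with $z+\delta B_2^n\subset K$.*

*Proof.* If $z\notin K$, the rays from $z$ through $\operatorname{int}K$ enter $K$ in a set of positive measure, on which $\langle z-y,\mathbf n(y)\rangle>0$. Thus $G$ has a positive minimum on $\partial(K+\delta B_2^n)$. The monotonicity of $L$ gives the first claim.

Similarly, $(z,e)\mapsto\mu_f\{y:\langle y-z,e\rangle>0\}$ is positive and lower semicontinuous on the compact set $\{z:z+\delta B_2^n\subset K\}\times S^{n-1}$. This gives the second claim. ∎

**Charts.** Given a boundary point, choose orthonormal coordinates $(x,t)\in\mathbb R^d\times\mathbb R$ with origin in $\operatorname{int}K$, so that the point lies on the negative $t$-axis. Let $\Omega$ be the projection of $K$ to $\mathbb R^d$. Define
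$$u(x)=\min\{t:(x,t)\in K\}\quad(x\in\Omega),\qquad u=+\infty\text{ off }\Omega.$$
This function is convex, lower semicontinuous, and bounded on $\Omega$. Choose an open ball $U$ centred at $0$ with $3\overline U\times\{0\}\subset\operatorname{int}K$. The open set $Z=U\times(-\infty,0)$ contains the given point.

Almost everywhere on $\Omega$, put
$$\phi(x)=f(x,u(x))\sqrt{1+|\nabla u(x)|^2},\qquad g=(\det\nabla^2u)^{1/d}\phi^{-2/d}.$$
On the graph of $u$, the measure $\mu_f$ corresponds to $\phi\,dx$. Since $\det\nabla^2u=\kappa\,(1+|\nabla u|^2)^{(d+2)/2}$, the measure $\kappa^{1/d}f^{-2/d}\mu$ corresponds to $g\,dx$.

For $x\in U$ and small $s$, let
$$h_s^+(x)=\sup\{h\ge0:(x,u(x)-h)\in K^{f,s}\},$$
$$h_s^-(x)=\min\{h\ge0:(x,u(x)+h)\in K_{f,s}\}.$$
By Lemma 5, $U\times\{0\}\subset K_{f,s}$ for small $s$, and $h_s^\pm\to0$ uniformly on $U$. Put $W_s^+=K^{f,s}\setminus K$ and $W_s^-=K\setminus K_{f,s}$. By monotonicity of $L$ and convexity of $K_{f,s}$, the fibre of $W_s^\pm\cap Z$ over $x$ is an interval of length $h_s^\pm(x)$ with endpoint $u(x)$.

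Let $D(x,y)=u(x)-u(y)-\langle\nabla u(y),x-y\rangle$. By (L1),
$$0<h<h_s^+(x)\quad\Longrightarrow\quad\int_{\{D(x,\cdot)\le h\}}\phi\le s.\tag{1}$$
Also,
$$0<h<h_s^-(x)\quad\Longrightarrow\quad\int_{\{u\le\ell\}}\phi\le s\ \text{ for some affine }\ell\text{ with }\ell(x)\ge u(x)+h.\tag{2}$$
Indeed, some half-space of measure at most $s$ contains $(x,u(x)+h)$. It misses $(x,0)$ by Lemma 5, so it has the form $\{t\le\ell\}$.

For a positive definite matrix $A$, put $E(A,h)=\{v:\frac12\langle Av,v\rangle\le h\}$. Then
$$|E(A,h)|=(c_nh)^{d/2}(\det A)^{-1/2}.\tag{3}$$

Call $x\in U$ *good* if it is a Lebesgue point of $\phi$ with $0<\phi(x)<\infty$, and if, with $Q=\nabla^2u(x)$,
$$u(x+v)=u(x)+\langle\nabla u(x),v\rangle+\tfrac12\langle Qv,v\rangle+o(|v|^2),$$
$$\sup_{p\in\partial u(x+v)}|p-\nabla u(x)-Qv|=o(|v|).$$
Almost every point is good, by Alexandrov's theorem [S, notes to §1.5].

**Lemma 6.** *At every good point, $c_ns^{-2/d}h_s^\pm(x)\to g(x)$.*

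*Proof.* Uniformly in $p\in\partial u(x+v)$,
$$u(x)-u(x+v)+\langle p,v\rangle=\tfrac12\langle Qv,v\rangle+o(|v|^2).\tag{4}$$
For fixed $A$, uniformly over translates $E'$ of $E(A,h)$ containing $x$,
$$\int_{E'}\phi=(1+o(1))\,\phi(x)\,|E(A,h)|\qquad(h\to0).\tag{5}$$

*Upper bound.* Fix $A>Q$ and let $h$ be small. By (4), $D(x,\cdot)\le h$ a.e. on $x+E(A,h)$.

Next let $\ell$ be affine with $\ell(x)\ge u(x)+h$. The set
$$\{x+v:\ u(x)+\langle\nabla u(x),v\rangle+\tfrac12\langle Av,v\rangle\le\ell(x+v)\}$$
contains $x$ and is a translate of $E(A,h')$ with $h'\ge h$. Shrinking it about $x$ gives a subset $E'\ni x$ that is a translate of $E(A,h)$. Since $E'$ has diameter $O(\sqrt h)$, we have $u\le\ell$ on $E'$ for small $h$, uniformly in $\ell$.

Take $h=\tau s^{2/d}/c_n$ with $\tau>(\det A)^{1/d}\phi(x)^{-2/d}$. By (3) and (5), the conclusions of (1) and (2) fail for small $s$. Hence $h_s^\pm(x)\le h$. Letting $A\downarrow Q$ gives the upper bound.

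*Lower bound.* We may assume $Q>0$. Fix $0<A<Q$. The supporting hyperplane at $X=(x,u(x))$ is unique and meets $K$ only in $X$. By compactness and (L2), the sets
$$L\big((x,u(x)-h)\big),\qquad \partial K\cap\{(y,t):t\le u(x)+\langle\nabla u(x),y-x\rangle+h\}$$
therefore shrink to $X$ as $h\to0$. By (L2), (4) and the expansion of $u$, both lie in the graph over $x+E(A,h)$ for small $h$.

Take $h=\tau s^{2/d}/c_n$ with $0<\tau<(\det A)^{1/d}\phi(x)^{-2/d}$. For small $s$, both sets have $\mu_f$-measure at most $s$ by (5). Hence $h_s^\pm(x)\ge h$. Let $A\uparrow Q$. ∎

## 3. Regions and dual regions

Fix a chart. Below, $c$ and $C$ are positive constants that may depend on $K$, $f$, $q$ and the chart. Put $\Delta_x(v)=u(x+v)+u(x-v)-2u(x)$. For $x\in U$ and $0<h\le1$, define
$$M(x,h)=\{v:\Delta_x(v)\le h\},$$
$$\Pi(x,h)=\{p:\ u(x+v)\ge u(x)+\langle p,v\rangle-h\ \text{ for all }v\}.$$
The set $M(x,h)$ is a symmetric convex body. The set $\Pi(x,h)$ is closed and convex, and has interior points because $\Omega$ is bounded. Since $u$ is bounded on $2U$, all the sets $\Pi(x,h)$ lie in one ball $RB_2^d$.

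By John's theorem, there are a point $p_0$ and a centred ellipsoid $\mathcal E$ with
$$p_0+\mathcal E\subset\Pi(x,h)\subset p_0+d\,\mathcal E.$$
Define
$$B(x,h)=x+\tfrac12M(x,h)\subset\operatorname{int}\Omega,\qquad P(x,h)=p_0+\tfrac12\mathcal E.$$

**Lemma 7.**

(a) *$|B(x,h)|\,|P(x,h)|\ge c\,h^d$.*

(b) *If $p\in P(x,h)$ and $u(y)\le u(x)+\langle p,y-x\rangle+h$, then $y\in x+16d\,M(x,h)$.*

(c) *Let $h'\le h$. If $B(x,h)$ meets $B(x',h')$, or $P(x,h)$ meets $P(x',h')$, then $x'\in x+16d\,M(x,h)$.*

(d) *$D(x,\cdot)\le h$ a.e. on $B(x,h)$. If $\ell$ is affine and $\ell(x)\ge u(x)+h$, then $u\le\ell$ on at least half of $B(x,h)$.*

*Proof.* Write $M,\Pi$ for $M(x,h),\Pi(x,h)$. Fix $p_1\in\partial u(x)$ and put
$$\gamma(v)=u(x+v)-u(x)-\langle p_1,v\rangle\ge0,\qquad S=\{\gamma\le h/2\}.$$
Then $\Delta_x(v)=\gamma(v)+\gamma(-v)$, so $S\cap(-S)\subset M$.

If $\xi\in\frac h2S^\circ$, convexity of $\gamma$ and $\gamma(0)=0$ give $\langle\xi,v\rangle\le\max\{h/2,\gamma(v)\}$ for all $v$. Thus both $p_1+\xi$ and $p_1$ lie in $\Pi$. Consequently $\frac h2S^\circ\subset2d\,\mathcal E$. Taking polars and using the symmetry of $\mathcal E$, we get
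$$\frac h{4d}\,\mathcal E^\circ\subset M.\tag{6}$$

(a) This follows from (6) and $|\mathcal E||\mathcal E^\circ|=|B_2^d|^2$.

(b) For $\xi\in\frac12\mathcal E$ we have $p+\xi\in\Pi$. Hence
$$\langle\xi,y-x\rangle\le u(y)-u(x)-\langle p,y-x\rangle+h\le2h.$$
So $y-x\in4h\,\mathcal E^\circ\subset16d\,M$.

(d) If $y=x+v/2$ with $v\in M$, then
$$\Delta_y(x-y)=\gamma(v)-2\gamma(v/2)\le h.\tag{7}$$
At points of differentiability, $D(x,y)\le D(x,y)+D(2y-x,y)=\Delta_y(x-y)$. This proves the first claim. For $v\in M$,
$$(u-\ell)(x+v)+(u-\ell)(x-v)\le h-2h<0.$$
So $u\le\ell$ at one of the points $x\pm v$, which proves the second.

(c) If $p\in P(x,h)\cap P(x',h')$, then $p\in\Pi(x',h')$. This gives $u(x')\le u(x)+\langle p,x'-x\rangle+h'$, and (b) applies.

Suppose instead that $y\in B(x,h)\cap B(x',h')$, and put $w=x'-y$. By (7) applied at $x'$, we have $\Delta_y(w)\le h$. The points $x\pm w/2$ are the midpoints of $y\pm w$ and $2x-y$. Therefore
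$$\Delta_x(w/2)\le\tfrac12\Delta_y(w)+\Delta_x(y-x)\le\tfrac h2+\tfrac h2.$$
Hence $x'-x=w+(y-x)\in\frac52M$. ∎

From here until the end of Section 5, we assume either the hypotheses of Theorem 1, in which case we set $q=1$, or those of the first assertion of Theorem 3. Put
$$a=\frac2{d-1/q},\qquad\theta=1-\frac1{qd}\in(0,1].$$
Then $a\theta=2/d$ and $\int_\Omega\phi^{-a}\le\int f^{-a}d\mu<\infty$. Since $\kappa\in L^q$, Hölder's inequality with exponents $qd$ and $1/\theta$ gives $I(K,f)<\infty$.

**Lemma 8.** *Suppose that the sets $P_i=P(x_i,h_i)$ are pairwise disjoint, and let $b_i=|B(x_i,h_i)|$. Then*
$$\sum_ih_ib_i\le C\Big(\sum_ib_i^{1+a}\Big)^\theta.$$

*Proof.* We claim that there are $\alpha_i\ge0$ with
$$|P_i|\le C\alpha_i\,b_i^{1-1/q},\qquad\|(\alpha_i)\|_{\ell^q}\le C.\tag{8}$$
For $q=1$, take $\alpha_i=|P_i|$ and use $P_i\subset RB_2^d$.

For $q>1$, let $\Sigma_i$ be the compact set of boundary points having an outer normal $(p,-1)$ with $p\in P_i$. Since the slopes are bounded, $|P_i|\le C\mathcal G(\Sigma_i)=C\int_{\Sigma_i}\kappa\,d\mu$. By Lemma 7(b), $\Sigma_i$ is the graph of $u$ over a subset of $x_i+16d\,M(x_i,h_i)$. On that subset $u$ is $R$-Lipschitz, so $\mu(\Sigma_i)\le Cb_i$. Different $\Sigma_i$ meet only at points with more than one unit normal, and these form a $\mu$-null set. Hölder's inequality gives (8) with $\alpha_i=\|\kappa\|_{L^q(\Sigma_i)}$.

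By Lemma 7(a) and (8),
$$h_ib_i\le C\alpha_i^{1/d}\,b_i^{(d+2-1/q)/d}=C\alpha_i^{1/d}\,b_i^{(1+a)\theta}.$$
Sum over $i$, using Hölder's inequality with exponents $qd$ and $1/\theta$. ∎

## 4. Proof of (A) and (B) in Theorems 1 and 3

**Proposition 9.** *In every chart, $c_ns^{-2/d}h_s^\pm\to g$ in $L^1(U)$.*

*Proof.* By Lemma 6 and Vitali's convergence theorem, it suffices to prove uniform integrability. Write $h_s$ for either function, and take $s$ small enough that (1), (2) hold and $h_s\le1$. Fix $\tau>0$ and let
$$T=\{x\in U:h_s(x)>\tau s^{2/d}\}.$$
For $x\in T$, let $h(x)$ be the power of $2$ with $h(x)<h_s(x)\le2h(x)$.

For $k=1,2,\dots$ in turn, select a maximal set of points $x\in T$ with $h(x)=2^{-k}$, subject to two conditions on all the points selected so far:

* the sets $B(x,h(x))$ are pairwise disjoint;
* the sets $P(x,h(x))$ are pairwise disjoint.

This gives a countable family $(x_i)$. Put $h_i=h(x_i)$, $B_i=B(x_i,h_i)$, $b_i=|B_i|$ and $V=\bigcup_i B_i$. By maximality and Lemma 7(c), each $x\in T$ lies in $x_i+16d\,M(x_i,h_i)$ for some $i$ with $h_i\ge h(x)$. Thus
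$$\int_Th_s\le2(32d)^d\sum_ih_ib_i.\tag{9}$$

By (1), (2) and Lemma 7(d), there are sets $G_i\subset B_i$ with $|G_i|\ge b_i/2$ and $\int_{G_i}\phi\le s$. Hölder's inequality gives
$$(b_i/2)^{1+a}\le\Big(\int_{G_i}\phi\Big)^a\int_{G_i}\phi^{-a}\le s^a\int_{B_i}\phi^{-a}.$$
Lemma 8 and the disjointness of the $B_i$ now yield
$$\sum_ih_ib_i\le Cs^{2/d}\Big(\int_V\phi^{-a}\Big)^\theta.\tag{10}$$
Since $h_i>\tau s^{2/d}/2$, inequality (10) implies $|V|\le C/\tau$. Combining this with (9) and (10),
$$\int_Ts^{-2/d}h_s\le C\sup_{V'\subset\Omega,\ |V'|\le C/\tau}\Big(\int_{V'}\phi^{-a}\Big)^\theta.$$
The right side is independent of $s$. It tends to $0$ as $\tau\to\infty$, because $\phi^{-a}\in L^1(\Omega)$. ∎

Cover $\partial K$ by finitely many chart sets $Z_j$. Choose continuous functions $\chi_j\ge0$, compactly supported in $Z_j$, whose sum is $1$ near $\partial K$. For $\chi=\chi_j$, Proposition 9 and the uniform convergence $h_s^\pm\to0$ give
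$$\frac{c_n}{s^{2/d}}\int_{W_s^\pm}\chi=\int_U\frac{c_n}{s^{2/d}}\int_0^{h_s^\pm(x)}\chi(x,u(x)\mp h)\,dh\,dx\longrightarrow\int_U\chi(x,u(x))\,g(x)\,dx.\tag{11}$$
The limit equals $\int\chi\,\kappa^{1/d}f^{-2/d}d\mu$. Summing over $j$ and using Lemma 5 proves (A) and (B).

Finally, let $K\in C^2_+$ and let $f$ be any weight. If $f^{-2/d}\in L^1$, the case $q=\infty$ applies. Otherwise $I(K,f)=\infty$. The sets $W_s^\pm$ contain the corresponding sets for the weight $f+\varepsilon$. So the lower limits in (A) and (B) are at least $I(K,f+\varepsilon)$, which tends to $\infty$ as $\varepsilon\downarrow0$. ∎

## 5. Proof of (C) in Theorems 1 and 3

We use a theorem of Hayakawa, Lyons and Oberhauser [HLO], valid for every probability law on $\mathbb R^n$: *if every closed half-space containing $z$ has probability at least $s>0$, then for some $m\le(3n+1)/s$ the convex hull of $m$ independent points contains $z$ with probability at least $1/2$.*

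**Deep points.** Every $z\in K_{f,s}$ satisfies this hypothesis, as one sees by slightly enlarging the half-space. Put $s_k=k(3n+1)/N$. Using $k$ disjoint groups of sample points, we obtain
$$\mathbb P(z\notin K_N)\le2^{-k}\qquad(z\in K_{f,s_k}).\tag{12}$$
By (B), $|W_s^-|\le Cs^{2/d}$ for all $s>0$. Hence
$$N^{2/d}\int_{K_{f,s_k}}\mathbb P(z\notin K_N)\,dz\le C\sum_{j\ge k}2^{-j}(j+1)^{2/d}.\tag{13}$$
This tends to $0$ as $k\to\infty$, uniformly in $N$.

**The local limit.** We use the standard lifting of a Delaunay tessellation to a paraboloid. Let $\eta$ be a Poisson process of unit intensity on $\mathbb R^d$. Almost surely, the origin is interior to a unique Delaunay simplex of $\eta$, whose closed circumball contains no points of $\eta$ except its vertices. Let $\ell$ be the affine function that agrees with $|w|^2/2$ at these vertices. The circumball is $\{|w|^2/2\le\ell\}$. Put $\zeta=\ell(0)$.

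Let $x$ be a good point of a chart with $Q=\nabla^2u(x)>0$, and put $\lambda=g(x)N^{-2/d}$. We claim that for all but countably many $\tau>0$,
$$\mathbb P\big((x,u(x)+\tau\lambda)\notin K_N\big)\to\mathbb P(\zeta>\tau).\tag{14}$$

Use the coordinates $y=x+\sqrt\lambda\,Q^{-1/2}w$. The convex functions
$$u_N(w)=\lambda^{-1}\big(u(y)-u(x)-\langle\nabla u(x),y-x\rangle\big)$$
converge locally uniformly to $|w|^2/2$. The $w$-coordinates of the sample points on the graph have intensity $\phi(y)/\phi(x)$, which tends to $1$ in $L^1_{\rm loc}$. On a fixed ball $\{|w|\le\rho\}$ their number is binomial, and their conditional density converges in $L^1$ to the uniform one. They therefore converge there to $\eta$ in total variation. Couple them to agree with $\eta$ on this ball with probability tending to $1$.

Suppose that they agree and that the circumball lies in $\{|w|<\rho\}$. Let $\ell_N$ be the affine function interpolating $u_N$ at the vertices of the simplex, so that $\ell_N\to\ell$. For $N\ge N_0(\eta,\rho)$, we have $u_N>\ell_N$ at the other points of $\eta$ in the ball and on its bounding sphere. By convexity, $u_N>\ell_N$ also outside the ball. For large $N$, the boundary points of $K$ over the ball that are not on the graph have $t>0$, and lie above the hyperplane corresponding to $\ell_N$.

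This hyperplane therefore supports $K_N$, and the lowest point of $K_N$ over $x$ is $(x,u(x)+\lambda\ell_N(0))$. Also $\mathbb P((x,0)\in K_N)\to1$ by (12). Letting $N\to\infty$ and then $\rho\to\infty$ proves (14).

**Integration.** Fix $k$, and let $\chi$ be as in (11). Then
$$N^{2/d}\int_{W^-_{s_k}}\chi(z)\,\mathbb P(z\notin K_N)\,dz=\int_UJ_N(x)\,dx,$$
where $J_N(x)$ is the corresponding integral over the fibre. We have $0\le J_N\le CN^{2/d}h^-_{s_k}$, so the $J_N$ are uniformly integrable by Proposition 9. At good points, Lemma 6 and (14) give
$$J_N(x)\to\chi(x,u(x))\,g(x)\int_0^{T_k}\mathbb P(\zeta>\tau)\,d\tau,\qquad T_k=\frac{(k(3n+1))^{2/d}}{c_n}.$$
When $g(x)=0$, this follows from the bound on $J_N$ alone.

Sum over the partition of unity and let $k\to\infty$, using (13). We obtain
$$N^{2/d}\,\mathbb E|K\setminus K_N|\to(\mathbb E\zeta)\,I(K,f).$$
The constant $\mathbb E\zeta$ depends only on $n$. The known case of the ball [SW1] identifies it as $\beta_n$. This completes the proofs of Theorems 1 and 3. ∎

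## 6. Proof of Theorem 2

Here $d\ge2$ and $a=2/(d-1)$. Put $m_j=|\{2^{-j-1}<f_0\le2^{-j}\}|$, and choose $j_0$ with $\sum_{j\ge j_0}m_j\le1/2$. We use only indices $j\ge j_0$ with $m_j>0$.

By assumption, $\sum_j 2^{ja}m_j=\infty$. By the converse of Hölder's inequality, there are $\omega_j>0$ with
$$\sum_j\omega_j\le1,\qquad\sum_je_j=\infty,\qquad\text{where }e_j=\omega_j^{1/d}(2^{ja}m_j)^{(d-1)/d}.$$
Split the indices into finite blocks $J_1,J_2,\dots$ with $\sum_{j\in J_k}e_j\ge k$.

**The body.** Choose disjoint open intervals $I_j\subset(0,1)$ of length $m_j$. Let $\psi\in C^1[0,1]$ satisfy $\psi(0)=0$ and $\psi'(t)=\sum_j(\omega_j/m_j)\,|I_j\cap[0,t]|$. On $[0,1]^d$ put
$$u_0(x)=\psi(x_1)+\tfrac12(x_2^2+\dots+x_d^2).$$
This function is convex, with $|\nabla u_0|\le\sqrt d$. On the box $R_j=I_j\times(0,1)^{d-1}$ it is quadratic, with Hessian $A_j$ of determinant $\omega_j/m_j$.

Given $s_k>0$, define $h_j$ for $j\in J_k$ by requiring that $E_j=E(A_j,h_j)$ have volume $2^js_k/\sqrt n$. Choose $s_k\le1/k$ so small that each $R_j$, $j\in J_k$, contains finitely many disjoint translates of $E_j$ of total volume at least $c\,m_j$. A rectangular grid achieves this with $c$ depending only on $d$. By (3),
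$$h_jm_j=c'\,s_k^{2/d}e_j\qquad(j\in J_k),\tag{15}$$
where $c'>0$ depends only on $n$.

On each chosen translate $x+E_j$, replace $u_0$ by the cone function
$$x+v\longmapsto u_0(x)+\langle\nabla u_0(x),v\rangle+\sqrt{h_j\langle A_jv,v\rangle/2}.$$
Near this ellipsoid, the new function is the maximum of $u_0$ and the cone function, so convexity is preserved. The gradients of the cone function lie in $\nabla u_0(x+\frac12E_j)$, so the Lipschitz bound is preserved too. By taking increasing limits, any collection of these replacements produces a convex $\sqrt d$-Lipschitz function.

Let $u$ result from making all the replacements. Then $0\le u\le d$. Put
$$K=\{(x,t):x\in[0,1]^d,\ u(x)\le t\le2n\}.$$

**The weight.** The graph of $u$ has area at most $\sqrt n$, and each lateral face of $K$ has area at least $n$. So in normalized surface measure the graph has measure at most $1/2$, and the cones over $R_j$ have total measure at most $m_j$. Since $\mu$ is nonatomic, we can choose $f$ with the distribution of $f_0$ such that:

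* $2^{-j-1}<f\le2^{-j}$ on the cones over $R_j$;
* $f>2^{-j_0}$ on the rest of the graph.

The unused values are placed on the flat faces. On the cones and on the flat faces, $\kappa=0$ a.e. Elsewhere $f$ is bounded below. Hence $I(K,f)<\infty$.

**The volumes.** Consider the cone over $x+E_j$, where $j\in J_k$. Its $\mu_f$-measure is at most $2^{-j}\sqrt n\,|E_j|=s_k$.

Adding to $K$ the region between the graphs of $u_0$ and $u$ over $x+E_j$ gives a convex set, since this just omits one replacement. The points of this region therefore illuminate only points of that cone. So the region lies in $K^{f,s_k}$. Its volume is $\frac{d}{(d+1)(d+2)}h_j|E_j|$.

The hyperplane through the rim of the cone cuts exactly this cone from $\partial K$. It thus contributes volume $h_j|E_j|/(d+1)$ to $K\setminus K_{f,s_k}$.

Summing over the cones of block $k$ and using (15),
$$|W^\pm_{s_k}|\ge c\sum_{j\in J_k}h_jm_j\ge c\,c'\,k\,s_k^{2/d}.$$
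Since $s_k\to0$, the theorem follows. ∎

## 7. Proof of Theorem 4

Now $d=1$. For a measure $\nu$ on an interval, put
$$\Theta_\rho\nu(x)=\min\{\nu[x-\rho,x],\ \nu[x,x+\rho]\}.$$
Then
$$\Theta_\rho(\nu_1+\nu_2)(x)\le\Theta_\rho\nu_1(x)+\nu_2[x-\rho,x+\rho].\tag{16}$$

In a chart, let $\nu=u''=\nu^{ac}+\nu^\perp$, restricted to $2U$. There, arclength is a bi-Lipschitz function of $x$, and $\mathcal G$ is the derivative of $\arctan u'$, which is comparable to $\nu$. Hence (D) implies $\int_U\Theta_\rho\nu^\perp=o(\rho)$ in every chart. Conversely, (D) follows if every boundary point lies over an open interval $J$, in some chart, with $\int_J\Theta_\rho\nu^\perp=o(\rho)$.

Let $I_\pm$ be the interval between $x$ and $x\pm\rho$. For fixed small $\rho$ and a.e. $x$,
$$D(x,x\pm\rho)=\int_{I_\pm}|y-x|\,d\nu(y).$$
Also, $D(x,y)$ is nondecreasing as $y$ moves away from $x$.

**Sufficiency.** Take $\rho=2s/c$, where $f\geq c$. Both intervals $I_\pm$ have $\phi$-integral greater than $s$. By (1) and (16),
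$$\frac{h_s^+(x)}{\rho^2}\le\frac{\min_\pm D(x,x\pm\rho)}{\rho^2}\le\frac{\Theta_\rho\nu^\perp(x)}\rho+\frac{\nu^{ac}[x-\rho,x+\rho]}\rho.$$
Under (D), the right side converges in $L^1(U)$. So the convergence of $c_2s^{-2}h_s^+$ in Lemma 6 holds in $L^1(U)$, and (11) proves (A).

**Necessity.** Suppose that $f$ is also bounded and that (A) holds. The nonnegative integrands over $U$ in (11), for the sign $+$, converge a.e. By (A), the sum of their integrals over the charts converges to the finite sum of the integrals of their limits. By Scheffé's lemma they converge in $L^1$. Hence every boundary point lies over an open interval $J$ on which $s^{-2}h_s^+$ is uniformly integrable along every sequence $s\to0$.

Let $\phi\le C_0$ on $2U$, and take $\rho=s/(2C_0)$. Suppose that $0<h<\min_\pm D(x,x\pm\rho)$. Then $(x,u(x)-h)$ lies in the region between the graph and its tangent lines at $x\pm\rho$. The union of this region with $K$ is convex. So the point illuminates only points of the arc over $[x-\rho,x+\rho]$, which has $\mu_f$-measure at most $s$. Therefore
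$$h_s^+(x)\ge k_\rho(x):=\min_\pm\int_{I_\pm}|y-x|\,d\nu^\perp(y).$$
Since $\nu^\perp$ is singular, $k_\rho(x)/\rho^2\le\nu^\perp[x-\rho,x+\rho]/\rho\to0$ a.e. Uniform integrability gives $\int_Jk_\rho=o(\rho^2)$.

For $0<\varepsilon<1$,
$$\Theta_\rho\nu^\perp(x)\le\frac{k_\rho(x)}{\varepsilon\rho}+\nu^\perp[x-\varepsilon\rho,x+\varepsilon\rho].$$
Thus $\limsup_{\rho\to0}\rho^{-1}\int_J\Theta_\rho\nu^\perp\le2\varepsilon\,\nu(2U)$. Letting $\varepsilon\to0$ proves (D).

**Atomic singular part.** If $\nu_1$ consists of finitely many atoms, then $\Theta_\rho\nu_1=0$ a.e. for small $\rho$. By (16), a remainder of mass at most $\varepsilon$ contributes at most $2\varepsilon\rho$ to the integral. So (D) holds when $\mathcal G^\perp$ is purely atomic.

**A counterexample.** Let $\nu$ be the middle-thirds Cantor measure, and put
$$u(x)=\int_0^x\nu[0,y]\,dy,\qquad K=\{(x,t):0\le x\le1,\ u(x)\le t\le1\}.$$
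Take $\rho=2\cdot3^{-k}$. On each of the $2^{k-1}$ gaps of length $3^{-k}$, we have $\Theta_\rho\nu\ge2^{-k}$. Hence $\int\Theta_\rho\nu\ge\rho/4$. Since $0\le u'\le1$, the comparison between $\nu$ and $\mathcal G$ holds on the whole graph, and (D) fails. For this body, (A) is false even for $f\equiv1$. ∎
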